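# Vinogradov's mean value theorem with matrix coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Weyl sums of degree $n$ satisfy the noncommutative Khintchine inequality, up to a factor $N^\epsilon$, for all exponents between $2$ and $n(n+1)$. The scalar case is the main conjecture in Vinogradov's mean value theorem. The result follows from a refined $p$-adic decoupling inequality for matrix valued functions.

## 1. Introduction

For $x\in\mathbb T^n$ write $x(z)=x_1z+\dots+x_nz^n$. Put $e(z)=e^{2\pi iz}$ and $s_n=n(n+1)/2$. The main conjecture in Vinogradov's mean value theorem is the bound
$$J_{s,n}(N)=\int_{\mathbb T^n}\Big|\sum_{m=1}^Ne(x(m))\Big|^{2s}dx\lesssim_\epsilon N^\epsilon(1+N^{s-s_n})N^s.\tag{1.1}$$
It was proved by Wooley [W1] for $n=3$ and by Bourgain, Demeter and Guth [BDG] for $n\ge4$. See [W2], [GLYZ] for other proofs. Our main result is the following strengthening.

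**Theorem 1.1.** *Let $n,N\ge2$ and let $s\ge1$ be real. For all complex $d\times d$ matrices $a_1,\dots,a_N$,*
$$\int_{\mathbb T^n}\operatorname{tr}\Big|\sum_{m=1}^Na_m\,e(x(m))\Big|^{2s}dx\lesssim_{\epsilon}N^\epsilon(1+N^{s-s_n})\operatorname{tr}\Big(\sum_{m=1}^N(a_m^*a_m+a_ma_m^*)\Big)^s.$$
*The implicit constant depends only on $n,s,\epsilon$. In particular it is independent of $d$.*

The case $d=1$, $a_m=1$ is (1.1), so the power of $N$ is sharp apart from $\epsilon$. By Jensen's inequality, the left side is at least a constant multiple of the trace on the right. Thus for $s\le s_n$ the functions $e(x(m))$ obey, up to $N^\epsilon$, the two-sided inequality that Lust-Piquard [LP] proved for independent signs.

Sets of characters with this property were studied by Harcharras [Ha], who showed that it does not follow from the corresponding scalar property. Her combinatorial criterion and Newton's identities give the range $s\le n$. For larger integers $s$, combining (1.1) with Hölder's inequality gives Theorem 1.1 with the last trace replaced by $(\sum_m(\operatorname{tr}|a_m|^{2s})^{1/s})^s$. This can be larger by a factor $N^{s-1}$.

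The theorem has a purely arithmetic consequence, in which the values allowed for each variable depend on the values taken by the previous ones.

**Corollary 1.2.** *Label the edges of a finite bipartite multigraph with integers in $[1,N]$, so that edges with a common vertex have different labels. For each integer $s\ge1$, the number of closed walks of length $2s$ whose labels satisfy*
$$m_1^i-m_2^i+\dots+m_{2s-1}^i-m_{2s}^i=0,\qquad1\le i\le n,$$
*is $\lesssim_\epsilon N^\epsilon(1+N^{s-s_n})\sum_v\deg(v)^s$.*

The graph with two vertices and $N$ edges gives (1.1). Other graphs give a sharp bound of Szemerédi–Trotter type, related to the $\ell^p$-improving problem studied in [HKLMY].

**Corollary 1.3.** *If $X,Y\subset\mathbb Z^n$ have at most $M$ elements each, then*
$$\#\{(x,y)\in X\times Y:\ y-x=(m,m^2,\dots,m^n)\text{ for some }1\le m\le N\}\lesssim_\epsilon N^\epsilon M^{1+\frac2{n(n+1)}}.$$

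The boxes $X=Y=\prod_i[1,2N^i]$ show that the exponent cannot be lowered.

We do not remove the factor $N^\epsilon$. Some loss is necessary for $n=2$, $s=3$, see [Bo]. For refinements of the scalar loss see [GMW], [GLY], [D1], [D2] when $n=2$, and [Sc], [JL] in higher degrees. We leave open whether Theorem 1.1 holds with no loss for $s<s_n$.

We now state the decoupling inequality. For a residue class $\theta=j+q\mathbb Z$, let $\Pi_\theta$ be the finite group of those $\phi\in\mathbb T^n$ for which $\phi(j+qz)-\phi(j)$ has integer coefficients. A bounded measurable matrix valued function $F_\theta$ on $\mathbb T^n$ is *adapted to* $\theta$ if
$$F_\theta(x+\phi)=e(\phi(j))F_\theta(x),\qquad\phi\in\Pi_\theta.$$
Neither definition depends on the choice of $j\in\theta$. The condition says that the spectrum of $F_\theta$ lies in the $q$-adic box around the arc of the moment curve over $\theta$. For example, $a\,e(x(m))$ is adapted to $\theta$ if $m\in\theta$.

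**Theorem 1.4.** *Let $n\ge1$, $\epsilon>0$, and let the integer $t$ be sufficiently large in terms of $n,\epsilon$. Let $p>n$ be prime. For each class $\theta$ modulo $p^t$ let $F_\theta$ be adapted to $\theta$, and put*
$$F=\sum_\theta F_\theta,\qquad g=\sum_\theta(F_\theta^*F_\theta+F_\theta F_\theta^*).$$
*If $r>0$ and $P(x)$ is a measurable family of orthogonal projections with $PgP\le r$, then*
$$\int_{\mathbb T^n}\operatorname{tr}|PFP|^{2s_n}\lesssim_{t,\epsilon}p^{\epsilon t}\,r^{s_n-1}\int_{\mathbb T^n}\operatorname{tr}g.$$

The proof is self-contained and does not use (1.1).

## 2. Notation

Implicit constants may depend on $n$ and on the Lebesgue exponent. They never depend on $d$, $N$, the prime $p$ or the functions. We write $A\lessapprox B$ if $A\le C_\delta p^\delta B$ for each $\delta>0$. Here $C_\delta$ may also depend on $t$ and on the other parameters that are fixed before $p$. Thus powers of $\log p^t$ are $\lessapprox1$.

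Projections are always orthogonal. Inequalities between Hermitian matrices are in the sense of quadratic forms, and $1_I(X)$ is the spectral projection of $X$ for the interval $I$. We put
$$|X|=(X^*X)^{1/2},\qquad S(X)=X^*X+XX^*,\qquad\|X\|_{HS}^2=\operatorname{tr}X^*X.$$
The Cauchy–Schwarz inequality gives
$$\Big|\sum_{i=1}^LX_i\Big|^2\le L\sum_{i=1}^L|X_i|^2.\tag{2.1}$$
In particular we have the *pinching inequality* (cf. [Hay])
$$X\le L\sum_{i=1}^LK_i^*XK_i\qquad\text{if }X\ge0\text{ and }K_1+\dots+K_L=1.\tag{2.2}$$

For a matrix valued function $X$ on a probability space, $\|X\|_u^u=\int\operatorname{tr}|X|^u$, and $\|X\|_\infty$ is the supremum of the operator norm. We write $\mu(X,\lambda)$ for the mean number of singular values of $X$ that exceed $\lambda$. By the min-max principle, $\mu(X,\lambda)\le\mu(Y,\lambda)$ if $0\le X\le Y$, and
$$\mu(X+Y,\lambda+\lambda')\le\mu(X,\lambda)+\mu(Y,\lambda').\tag{2.3}$$

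Finally, $B_q=(q^{-1}\mathbb Z/\mathbb Z)^n$. Its cosets play the role of balls of radius $q$. If $\theta$ is a class modulo $q$, then $B_q\subset\Pi_\theta\subset B_{q^n}$.

## 3. Overview of the method

We use induction on the degree and the high-low method of Guth, Maldague and Wang [GMW]. This method was adapted to the $p$-adic parabola in [GLY] and to the real moment curve in [GM]. For scalars, Theorem 1.4 is a refined decoupling inequality in the spirit of [GIOW].

We compare $g$ with the square function $w$ formed from coarser classes. As in Cuculescu's construction [Cu], a spectral projection takes the place of a level set. On the subspace where $w$ is not much larger than $r$, we pass to the coarser classes. The complementary subspace is handled by two estimates.

The first shows that this subspace has small mean dimension (Section 7). The oscillating part of $w$ has spectrum near a cone, and we use the iteration of Pramanik and Seeger [PS], [BD] to reduce it to degree $n-1$. The refined inequality does not iterate directly for matrices, because a piece can have very different sizes on its left and on its right. We first pinch the positive matrix $w$ at all scales, which removes this difficulty.

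The second is a broad-narrow estimate on a single ball (Section 6). For scalars one would bound a product of $n$ transverse factors. A product of matrices can vanish even when their sum is large, so we work instead with sums of projections. We proceed one scale at a time, as in [Gu], using the fact that at each scale any $n$ of these projections are independent.

The two estimates contribute $s_{n-1}$ and $n$ to the exponent, and $s_{n-1}+n=s_n$.

## 4. From decoupling to Weyl sums

We will twice need to add pieces of different sizes, with no bound on the number of sizes.

**Lemma 4.1.** *Let $u\ge1$, $M\ge2$. Let $Z_k$, for finitely many $k\in\mathbb Z$, satisfy $\|Z_k\|_\infty\le M2^k$ and $\int\operatorname{rank}Z_k\le v_k$. Then*
$$\Big\|\sum_kZ_k\Big\|_u^u\lesssim(\log M)^u\sum_k\|Z_k\|_u^u+M^{-u}\sum_k2^{ku}v_k.$$

*Proof.* Fix $\lambda>0$. The terms with $M2^{k+2}\le\lambda$ have a sum of operator norm at most $\lambda/2$. Only $O(\log M)$ of the other terms have $2^k<M\lambda$. By (2.3),
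$$\mu\Big(\sum_kZ_k,\lambda\Big)\le\sum_k\mu\Big(Z_k,\frac\lambda{C\log M}\Big)+\sum_{2^k\ge M\lambda}v_k.$$
Integrate against $u\lambda^{u-1}d\lambda$. ∎

*Proof of Theorem 1.1, assuming Theorem 1.4.* Let $F=\sum a_me(x(m))$ and $g=\sum S(a_m)$. Put $P_k=1_{[0,4^k]}(g)$, $\Delta_k=P_k-P_{k-1}$ and $v_k=\operatorname{rank}\Delta_k$. Since $F$ and $F^*$ vanish on the kernel of $g$,
$$F=\sum_k\Delta_kFP_k+\sum_kP_{k-1}F\Delta_k.$$
The two sums are treated alike, so consider $Z_k=\Delta_kFP_k$. Its coefficients $b_m=\Delta_ka_mP_k$ satisfy $\sum S(b_m)\le2\cdot4^k$. Also
$$\|Z_k\|_2^2\le4^kv_k,\qquad\|Z_k\|_\infty\le N^{1/2}2^k.$$
Fix $t$ as in Theorem 1.4, and choose a prime $p>n$ with $N\le p^t\lesssim_tN$. That theorem, with $P=1$, gives $\|Z_k\|_{2s_n}^{2s_n}\lesssim_\epsilon N^\epsilon4^{ks_n}v_k$. By Hölder's inequality,
$$\|Z_k\|_{2s}^{2s}\lesssim_\epsilon N^\epsilon(1+N^{s-s_n})4^{ks}v_k$$
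for all $s\ge1$. Now apply Lemma 4.1, and use $\sum_k4^{ks}v_k\lesssim\operatorname{tr}g^s$. ∎

*Proof of Corollary 1.2.* Direct the edges from the first vertex class to the second. Let $a_m$ be the adjacency matrix of the edges labelled $m$. Then $\sum S(a_m)$ is the diagonal matrix of degrees. The left side in Theorem 1.1 counts those walks in question that start in one of the two classes, which is half of them. ∎

*Proof of Corollary 1.3.* The pairs form a labelled bipartite graph on $X\sqcup Y$, with $I$ edges, say. Every closed walk solves the system in Corollary 1.2.

All degrees are at most $N$. By pigeonholing there are $r$ and a subgraph with $I'\gtrsim I/\log N$ edges such that all its degrees are below $2r$, while its vertices on one side have degree at least $r$ in the original graph. There are at most $I/r$ vertices on this side, and $r\ge I'/2M$.

The adjacency matrix of the subgraph therefore has a singular value at least $I'(MI/r)^{-1/2}$. Corollary 1.2 with $s=s_n$ gives
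$$\Big(\frac{I'^2r}{MI}\Big)^{s}\lesssim_\epsilon N^\epsilon r^{s-1}I.$$
Using $r\ge I'/2M$, we get $I^s\lesssim_\epsilon N^{2\epsilon}M^{s+1}$. ∎

## 5. Some basic tools

From now on $s=s_n$ and $s'=s_{n-1}=s-n$, and all moduli are powers of a prime $p>n$.

If $F_\theta$ is adapted to $\theta$, then it is adapted to every class containing $\theta$. The matrices $|F_\theta|$ and $|F_\theta^*|$ are invariant under $\Pi_\theta$. Hence $F_\theta1_I(|F_\theta|)$ is again adapted, and $S(F_\theta1_I(|F_\theta|))\le S(F_\theta)$. We call it the part of $F_\theta$ with singular values in $I$.

Given a family $(F_\theta)$ modulo $q$ and a coarser class $\tau$, we write $F_\tau=\sum_{\theta\subset\tau}F_\theta$. Averaging over the translations $\phi(z)=bz/q$ shows that distinct $F_\theta$ are orthogonal, so
$$\|F\|_2^2=\tfrac12\int\operatorname{tr}g.\tag{5.1}$$

Let $\omega_n(t)$ be the least $\omega\ge0$ such that
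$$\|PFP\|_{2s}^{2s}\lessapprox p^{\omega}r^{s-1}\int\operatorname{tr}g\tag{5.2}$$
for all data as in Theorem 1.4. By (2.1), $\|PFP\|_\infty^2\le p^tr$. Thus (5.2) holds with constant $p^{(s-1)t}$, and we may always assume that $p$ is large. Theorem 1.4 follows if $\omega_n(t)=o(t)$. By (5.1), $\omega_1(t)=0$.

Inequality (5.2) also applies to adapted functions on the finite group $B_{p^{tn}}$. Indeed, we can copy them onto each coset of this group in $\mathbb T^n$.

**Lemma 5.1.** *Fix a family $(F_\theta)$. Suppose that $\|PFP\|_{2s}^{2s}\le Kr^{s-1}$ for each $r>0$ when $P=1_{[0,r]}(g)$. Then $\|PFP\|_{2s}^{2s}\lesssim Kr^{s-1}$ whenever $PgP\le r$.*

*Proof.* Put $P_k=1_{[0,2^kr]}(g)$ and $X_k=P_kFP_k$. Since $1-P_k\le g/(2^kr)$, we have $\|(1-P_k)P\|_\infty\le2^{-k/2}$. Also
$$F=X_0+\sum_{k\ge1}\big((1-P_{k-1})X_k+P_{k-1}X_k(1-P_{k-1})\big).$$
Therefore $\|PFP\|_{2s}\lesssim\sum_{k\ge0}2^{-k/2}(K(2^kr)^{s-1})^{1/2s}$, and the series converges. ∎

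**Lemma 5.2 (rescaling).** *Let $t\ge1$ and $PgP\le r$. Summing over the classes $j$ modulo $p$,*
$$\sum_j\|PF_jP\|_{2s}^{2s}\lessapprox p^{\omega_n(t-1)}r^{s-1}\int\operatorname{tr}g.$$

*Proof.* Fix an integer $j$ and let $g_j=\sum_{\theta\subset j+p\mathbb Z}S(F_\theta)$. The map $x\mapsto y$, where $y(z)=x(j+pz)-x(j)$, preserves Haar measure and has kernel $\Pi_{j+p\mathbb Z}$. If $\theta=j+p\theta'$, then $e(-x(j))F_\theta(x)$ is a function of $y$ adapted to $\theta'$.

The spectral projections of $g_j$ are also functions of $y$, so (5.2) modulo $p^{t-1}$ applies to them. Since $Pg_jP\le r$, Lemma 5.1 transfers this bound to $P$. Sum over $j$. ∎

**Lemma 5.3.** *Let $F_\theta$, $\theta$ modulo $p^t$, be adapted functions on $B_{p^{tn}}$. Let $P,P_\theta$ be constant projections with $F_\theta=P_\theta F_\theta P_\theta$ and $P(\sum_\theta P_\theta)P\le\rho$. Assume that $\rho\ge p^{-C}$ for a fixed $C$. Then*
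$$\|PFP\|_{2s}^{2s}\lessapprox p^{\omega_n(t)}\rho^{s-1}\sum_\theta\|F_\theta\|_{2s}^{2s}.$$

*Proof.* Let $F_\theta^k$ be the part of $F_\theta$ with singular values in $(2^{k-1},2^k]$. Put $Z_k=P(\sum_\theta F^k_\theta)P$ and $v_k=\sum_\theta\int\operatorname{rank}F_\theta^k$. Since $S(F_\theta^k)\le2\cdot4^kP_\theta$, inequality (5.2) gives
$$\|Z_k\|_{2s}^{2s}\lessapprox p^{\omega_n(t)}\rho^{s-1}4^{ks}v_k.$$
Apply Lemma 4.1 with $M=p^{t+C}$, and use $\sum_k4^{ks}v_k\lesssim\sum_\theta\|F_\theta\|_{2s}^{2s}$. ∎

## 6. An estimate on one ball

In the rest of the paper $n\ge2$. The following lemma is our substitute for multiplying the probabilities of $n$ independent events.

**Lemma 6.1.** *Let $0<\eta<1$, and let $p$ be large in terms of $n,\eta$. Let $\mathcal F_0\subset\dots\subset\mathcal F_m$ be a filtration of a finite probability space, with $\mathcal F_0$ trivial. Let $X_j^k\ge0$, $1\le j\le p$, be $\mathcal F_k$-measurable matrices. Assume that for $1\le k\le m$:*

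*(i) $X_j^k\le X_j^{k-1}$ and $\mathbb E(X_j^k|\mathcal F_{k-1})\le\pi_kX_j^{k-1}$, for some constant $\pi_k\in[1/p,1]$;*

*(ii) conditionally on $\mathcal F_{k-1}$, any $n$ of the matrices $X_1^k,\dots,X_p^k$ are independent.*

*Assume also that $X_j^0\le h\le1$, that $\sum_jX_j^0\le T$, and that this sum has rank at most $R$. Then, for some $C=C(n,\eta)$,*
$$\mu\Big(\sum_jX_j^m,\ C^mp^{4n\eta}\Big)\le(Cp^{3n\eta})^m\,(pTh)^{n/\eta}\,R\prod_{k=1}^m\pi_k^n.$$

*Proof.* We work on the range of $\sum_jX_j^0$, which has dimension at most $R$. We may assume that $T>p^{4n\eta}$ and $ph>1$, as otherwise the left side is zero. The case $m=0$ is then trivial, and we induct on $m$. Write $X_j=X_j^1$.

*Step 1: an exceptional subspace.* Call a projection $U$ *rich* if
$$\sum_j\operatorname{tr}(UX_jU)^2\ge p^{-3\eta}Th\operatorname{rank}U.$$
Let $U_*$ be a rich projection of maximal rank, possibly zero, chosen $\mathcal F_1$-measurably. The sum of two orthogonal rich projections is rich. So no nonzero projection below $1-U_*$ is rich. We claim that
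$$\mathbb E\operatorname{rank}U_*\le2p^{3n\eta}\pi_1^nR.\tag{6.1}$$

The map $\Psi(Z)=\sum_jX_j^{1/2}ZX_j^{1/2}$ is positive semidefinite for the Hilbert–Schmidt inner product, and it preserves positive matrices. Since $X_j^{1/2}\ge h^{-1/2}X_j$,
$$\langle\Psi U_*,U_*\rangle=\sum_j\operatorname{tr}(U_*X_j^{1/2}U_*)^2\ge p^{-3\eta}T\operatorname{rank}U_*.$$
Jensen's inequality for the spectral measure of $\Psi$ now gives
$$(p^{-3\eta}T)^n\operatorname{rank}U_*\le\langle\Psi^nU_*,U_*\rangle\le\operatorname{tr}\Psi^nU_*=\sum_{j_1,\dots,j_n}\|X_{j_n}^{1/2}\cdots X_{j_1}^{1/2}U_*\|_{HS}^2.$$

Consider the terms with $j_k=j_l$, for given $k<l$, and remove the factors from the left. The index $j_l$ costs a factor $h\le1$, and summing over any other index costs a factor $T$. Thus the terms with a repeated index contribute at most $n^2T^{n-1}\operatorname{rank}U_*$. As $T>p^{4n\eta}$, this is at most half of the left side. Hence
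$$\operatorname{rank}U_*\le2p^{3n\eta}T^{-n}\sum_{j_1,\dots,j_n\text{ distinct}}\|X_{j_n}^{1/2}\cdots X_{j_1}^{1/2}\|_{HS}^2.$$
Take expectations and again remove the factors from the left. By (ii) and $\sum_j\mathbb EX_j\le\pi_1T$, the expected sum is at most $(\pi_1T)^nR$. This proves (6.1).

*Step 2: decomposing the complement.* Put $U_0=1-U_*$. Define recursively
$$V_{l,j}=1_{(p^{-\eta}h,\infty)}(U_lX_jU_l),\qquad W_l=\sum_jV_{l,j}X_jV_{l,j},\qquad U_{l+1}=1_{(p^{-\eta}T,\infty)}(W_l).$$
Then $U_{l+1}\le U_l$. Since $U_l$ is either zero or not rich,
$$\operatorname{tr}W_l\le p^\eta h^{-1}\sum_j\operatorname{tr}(U_lX_jU_l)^2\le p^{-2\eta}T\operatorname{rank}U_l.$$
So $\operatorname{rank}U_{l+1}\le p^{-\eta}\operatorname{rank}U_l$. With $L=\lceil n/\eta\rceil$ we get
$$\operatorname{rank}U_L\le p^{-n}R\le\pi_1^nR.\tag{6.2}$$

Put $\Delta_l=U_l-U_{l+1}$. For each $j$, the $2L+1$ contractions
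$$U_*+U_L,\qquad V_{l,j}\Delta_l,\qquad(U_l-V_{l,j})\Delta_l\qquad(0\le l<L)$$
add up to the identity. Call them $K_{\nu,j}$. By (2.2),
$$\sum_jX_j^m\le(2L+1)\sum_\nu\sum_jK_{\nu,j}^*X_j^mK_{\nu,j}.\tag{6.3}$$

*Step 3: induction.* Condition on $\mathcal F_1$. For each $\nu$, the matrices $K_{\nu,j}^*X_j^kK_{\nu,j}$, $1\le k\le m$, satisfy (i) and (ii) with one step fewer. Their parameters are as follows.

- For $U_*+U_L$, we keep $T,h$. By (6.1) and (6.2), the new rank has expectation at most $3p^{3n\eta}\pi_1^nR$.
- For $V_{l,j}\Delta_l$, the initial sum is $\Delta_lW_l\Delta_l$. We keep $h,R$ and replace $T$ with $p^{-\eta}T$.
- For $(U_l-V_{l,j})\Delta_l$, we replace $h$ with $p^{-\eta}h$. We keep $T,R$, because $(U_l-V_{l,j})X_j(U_l-V_{l,j})\le U_lX_jU_l$.

In the last two cases $(pTh)^{n/\eta}$ is multiplied by $p^{-n}\le\pi_1^n$. The induction hypothesis, (6.3) and (2.3) give the result with $C=(2L+1)^2$. ∎

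**Proposition 6.2.** *For each $0<\epsilon<1$ there is $C_\epsilon$, depending only on $n,\epsilon$, with the following property. Let $q=p^t$, $t\ge1$, and let the matrices $c_m$, $m$ modulo $q$, satisfy $\sum S(c_m)\le r$. For $j$ modulo $p$ and $\phi\in B_q$ put*
$$Y_j(\phi)=\sum_{m\equiv j\ (p)}c_m\,e(\phi(m)),$$
*and assume $\|Y_j\|_\infty\le\alpha$ for all $j$. Then, with norms taken over $B_q$,*
$$\Big\|\sum_jY_j\Big\|_{2s}^{2s}\lessapprox p^\epsilon\sum_j\|Y_j\|_{2s}^{2s}+p^{C_\epsilon+\epsilon t}\alpha^{2s'}r^{n-1}\sum_m\|c_m\|_{HS}^2.$$

*Proof.* Put $\mathcal E=\sum\|c_m\|_{HS}^2$. Use polar decompositions to write $\sum Y_j$ as a row times the column with entries $|Y_j|^{1/2}$. Hölder's inequality gives
$$\Big\|\sum Y_j\Big\|_{2s}^2\le\Big\|\sum|Y_j|\Big\|_{2s}\Big\|\sum|Y_j^*|\Big\|_{2s}.$$
By symmetry it suffices to bound $\|\sum|Y_j|\|_{2s}^{2s}$.

For $0\le k<t$, let $\mathcal F_k$ be generated by the cosets of $B_{p^{t-k}}$. Define
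$$A_j^k(\phi)=\sum_{\substack{\tau\bmod p^{t-k}\\ \tau\subset j+p\mathbb Z}}\Big|\sum_{m\in\tau}c_me(\phi(m))\Big|^2.$$
By orthogonality this is a martingale. It starts at a constant matrix $A_j^0\le r$ and ends at $|Y_j|^2$. By (2.1), $A_j^k\le pA_j^{k-1}$.

Let $k\ge1$ and $l=t-k\ge1$. If $\psi\in B_{p^{l+1}}$ and $p^{l+1}\psi'(j)\equiv0\pmod p$, Taylor's formula shows that $\psi\in\Pi_\tau$ for each $\tau$ in the last sum. So $A_j^k(\phi+\psi)$ depends on $\psi\in B_{p^{l+1}}$ only through $p^{l+1}\psi'(j)$ modulo $p$. Since $p>n$, the reduction of $p^{l+1}\psi'$ is a uniformly random polynomial of degree at most $n-1$ over $\mathbb F_p$. Hence any $n$ of the $A_j^k$ are independent, conditionally on $\mathcal F_{k-1}$.

Partition an interval containing $[0,qr]$ into $[0,r/q]$ and intervals $(a/2,a]$, using $L\lesssim\log q$ intervals in all. Fix a sequence $\mathbf I=(I_0,\dots,I_{t-1})$ of them. Put $Q_j^{-1}=1$. Let $Q_j^k$ be the spectral projection for $I_k$ of $Q_j^{k-1}A_j^kQ_j^{k-1}$, regarded as an operator on the range of $Q_j^{k-1}$. Write $Q_j=Q_j^{t-1}$.

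As $\mathbf I$ varies, the projections $Q_j$ are mutually orthogonal and sum to $1$. By (2.2) and the operator monotonicity of the square root,
$$|Y_j|\le L^{t/2}\sum_{\mathbf I}Z_j,\qquad Z_j=(Q_j|Y_j|^2Q_j)^{1/2}.$$
It therefore suffices to bound $\|\sum_jZ_j\|_{2s}^{2s}$ for one $\mathbf I$.

If some $I_k$ is $[0,r/q]$, then $Z_j^2\le\min(r,\alpha^2)$. Since $\sum_j\|Z_j\|_2^2\le\mathcal E$, we get the acceptable bound $p^{2s}\alpha^{2s'}r^{n-1}\mathcal E$.

Otherwise write $I_k=(a_k/2,a_k]$ and $a=a_{t-1}$. Unless all $Q_j$ vanish identically,
$$a_0\le2r,\qquad a\le2\alpha^2,\qquad a_k\le2pa_{k-1}.$$
We have $Q_j^k\le Q_j^{k-1}$ and $Q_j^k\le2a_k^{-1}Q_j^{k-1}A_j^kQ_j^{k-1}$. Thus the $Q_j^k$ satisfy the hypotheses of Lemma 6.1 with
$$\pi_k=\min(1,2a_{k-1}/a_k),\qquad h=1,\qquad T=p,\qquad R=2\mathcal E/a_0.$$
Take $\eta=\epsilon/(8ns)$, and split the eigenvalues of $\sum Q_j\le p$ at the threshold in that lemma. This gives
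$$\Big\|\sum_jQ_j\Big\|_{2s}^{2s}\lessapprox p^\epsilon\sum_j\int\operatorname{rank}Q_j+p^{C_\epsilon+\epsilon t}\Big(\frac{a_0}a\Big)^n\frac{\mathcal E}{a_0}.$$
Multiply by $a^s$. The result follows, since $Z_j\le a^{1/2}Q_j$, $a^s\int\operatorname{rank}Q_j\lesssim\|Y_j\|_{2s}^{2s}$ and $a^{s-n}a_0^{n-1}\lesssim\alpha^{2s'}r^{n-1}$. ∎

## 7. Large values of the square function

In this section we use decoupling in degree $n-1$. Fix positive integers $a,b,t$ with $b\ge na$ and $t\ge b+na$. Put
$$D=p^a,\qquad E=p^b,\qquad Q=p^t,\qquad q=Q/E.$$
The letters $\theta$ and $\tau$ denote classes modulo $Q$ and $q$ respectively. Given an adapted family $(F_\theta)$, let
$$w_\tau=S(F_\tau),\qquad g_\tau=\sum_{\theta\subset\tau}S(F_\theta),\qquad w=\sum_\tau w_\tau.$$
Thus $g=\sum g_\tau$, and $w_\tau\le Eg_\tau$ by (2.1).

**Proposition 7.1.** *Assume that all nonzero singular values of all $F_\theta(x)$ lie in $[A,2A)$, where $A\le1$. Let $P$ be a projection valued function, invariant under $\bigcap_\theta\Pi_\theta$, with $PgP\le1$. Then for some $\Lambda\lessapprox D^n$ and some $C=C(n)$,*
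$$\mu(PwP,\Lambda)\lessapprox E^Cp^{t\,\omega_{n-1}(a)/a}A^{2s'}\int\operatorname{tr}g.$$

*Proof.* Let $m\ge1$ be the largest integer such that $D^{m-1+n}$ divides $q$. A class modulo $D^i$, $0\le i\le m$, is said to have level $i$.

*Step 1: pinching.* We have $g\le8Q$. Partition an interval containing $[0,8Q]$ into $[0,Q^{-2}]$ and intervals $(r/2,r]$, using $L\lesssim\log Q$ intervals in all. Fix a sequence $\mathbf I=(I_1,\dots,I_m)$ of them.

We define projections $P_\sigma$ and, for any family of matrices $(X_\tau)$, compressed sums $X_\sigma^\flat$. At level $m$, put
$$P_\sigma=1_{I_m}\Big(\sum_{\tau\subset\sigma}g_\tau\Big),\qquad X^\flat_\sigma=P_\sigma\Big(\sum_{\tau\subset\sigma}X_\tau\Big)P_\sigma.$$
At level $1\le i<m$, with $\sigma'\subset\sigma$ ranging over classes of level $i+1$, put
$$P_\sigma=1_{I_i}\Big(\sum_{\sigma'}g^\flat_{\sigma'}\Big),\qquad X^\flat_\sigma=P_\sigma\Big(\sum_{\sigma'}X^\flat_{\sigma'}\Big)P_\sigma.$$
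At level $0$ use the last formula with $P_{\mathbb Z}=P$, and call the result $X^\flat$. The map $(X_\tau)\mapsto X^\flat$ is linear and preserves positivity.

Compressing a positive matrix by one of its own spectral projections decreases it. Hence $g_\sigma^\flat\le\sum_{\tau\subset\sigma}g_\tau$ at all positive levels, and $g^\flat\le PgP\le1$. Applying (2.2) at each positive level, we get
$$PwP\le L^m\sum_{\mathbf I}w^\flat.$$
We take $\Lambda=L^{2m}(D^n+1)$. By (2.3), it suffices to bound $\mu(w^\flat,D^n+1)$ for each $\mathbf I$.

If some $I_i$ is $[0,Q^{-2}]$, then $w^\flat\le Eg^\flat\le EqQ^{-2}\le1$ and there is nothing to prove. So let $I_i=(r_i/2,r_i]$, and put $r_0=1$. For $\sigma$ of level $i<m$, the inequalities $P_{\sigma'}\le2g^\flat_{\sigma'}/r_{i+1}$ give
$$P_\sigma\Big(\sum_{\sigma'\subset\sigma}P_{\sigma'}\Big)P_\sigma\le\frac{2r_i}{r_{i+1}}.\tag{7.1}$$
A class of level $m$ contains at most $ED^n$ classes $\theta$. Hence, unless $w^\flat$ vanishes identically,
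$$r_m\le16ED^nA^2.\tag{7.2}$$

*Step 2: high and low frequencies.* For each of the $E$ multiples $\ell$ of $q$ modulo $Q$, put
$$H_{\ell,\tau}=\sum_{\theta\subset\tau}(F_\theta^*F_{\theta+\ell}+F_{\theta+\ell}F_\theta^*).$$
Then $w_\tau=\sum_\ell H_{\ell,\tau}$. Call $\ell$ *low* if it is a multiple of $Q/D^n$, and *high* otherwise.

The low terms add up to $\sum S(F_{\tau'})$, where $\tau'\subset\tau$ ranges over classes modulo $Q/D^n$. This is at most $D^ng_\tau$. Therefore
$$w^\flat\le D^n+\sum_{\ell\text{ high}}H_\ell^\flat.$$
By (2.3) and Chebyshev's inequality,
$$\mu(w^\flat,D^n+1)\le E^{2s'}\sum_{\ell\text{ high}}\|H_\ell^\flat\|_{2s'}^{2s'}.\tag{7.3}$$

*Step 3: lower degree decoupling.* Fix a high $\ell$ and drop it from the notation. We claim that for $\sigma$ of level $i<m$,
$$\|H_\sigma^\flat\|_{2s'}^{2s'}\lessapprox p^{\omega_{n-1}(a)}\Big(\frac{r_i}{r_{i+1}}\Big)^{s'-1}\sum_{\sigma'\subset\sigma}\|H^\flat_{\sigma'}\|_{2s'}^{2s'}.\tag{7.4}$$

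Write $\sigma=j_0+D^i\mathbb Z$. Let $\psi(y)=\psi_1y+\dots+\psi_{n-1}y^{n-1}$ have coefficients in $D^{1-n}\mathbb Z\cap[0,1)$. Define a rational polynomial $\phi=\phi_\psi$ by
$$\ell\,\phi'(j_0+D^iy)=\psi(y),\qquad\phi(0)=0.$$
We regard $\phi$ as a point of $\mathbb T^n$ by sending its coefficients to $\mathbb Q_p/\mathbb Z_p=\mathbb Z[1/p]/\mathbb Z\subset\mathbb T$.

Both $Q/\ell$ and $\ell/D^i$ belong to $D^n\mathbb Z_p$. So for $j=j_0+D^iy\in\sigma$ we have
$$Q^k\phi^{(k)}(j)=\frac Q\ell\Big(\frac Q{D^i}\Big)^{k-1}\psi^{(k-1)}(y)\in\mathbb Z_p\qquad(1\le k\le n),$$
$$\phi(j+\ell)-\phi(j)=\sum_{k=1}^n\frac1{k!}\Big(\frac\ell{D^i}\Big)^{k-1}\psi^{(k-1)}(y)\equiv\psi(y)\pmod{\mathbb Z_p}.$$
The first line shows that $\phi\in\Pi_\theta$ for all $\theta\subset\sigma$. Hence translation by $\phi$ fixes $P_\sigma$ and all the projections attached to subclasses of $\sigma$. The second line then gives
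$$H_\tau(x+\phi_\psi)=e(\psi(y))H_\tau(x)\qquad\text{if }j_0+D^iy\in\tau.$$

Thus, for fixed $x$, the function $\psi\mapsto H_{\sigma'}^\flat(x+\phi_\psi)$ is a sum of exponentials $e(\psi(y))$ with constant matrix coefficients. Here $y$ lies in the class modulo $D$ that corresponds to $\sigma'$. So we may apply Lemma 5.3 in degree $n-1$ and modulo $D$, with $\rho$ given by (7.1). Integrating in $x$ proves (7.4).

*Step 4: conclusion.* For $\sigma$ of level $m$, the Cauchy–Schwarz inequality gives $\|H_\sigma^\flat\|_\infty\le2r_m$. Also $\sum_\sigma\operatorname{rank}P_\sigma\le2r_m^{-1}\operatorname{tr}g$ at this level. Iterating (7.4), we find
$$\|H^\flat\|_{2s'}^{2s'}\lessapprox p^{m\omega_{n-1}(a)}\,r_m^{1-s'}\,r_m^{2s'-1}\int\operatorname{tr}g.$$
Combine this with (7.2) and (7.3), using $m\le t/a$ and $D^n\le E$. ∎

## 8. The proof of Theorem 1.4

We prove that $\omega_n(t)=o(t)$ by induction on $n$. The case $n=1$ was noted in Section 5, so let $n\ge2$. Fix $0<\epsilon<1$. Choose $a$ with $\omega_{n-1}(a)\le\epsilon a$, and then an integer $b\ge nas/\epsilon$. We will show that for $t\ge b+na$,
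$$\omega_n(t)\le\max\{\omega_n(t-b)+\epsilon b,\ \ \omega_n(t-1)+\epsilon,\ \ C+2\epsilon t\},\tag{8.1}$$
where $C$ is independent of $t$. We keep the notation of Section 7.

By homogeneity and Lemma 5.1, it suffices to prove (5.2) with $r=1$ and $P=1_{[0,1]}(g)$. This $P$ is invariant under $\bigcap_\theta\Pi_\theta$.

If all nonzero singular values of a matrix $X$ are at least $A$, its singular value decomposition shows that $|\langle Xu,v\rangle|\le A^{-1}\|Xu\|\,\|X^*v\|$. So if every $F_\theta(x)$ has this property, the Cauchy–Schwarz inequality gives
$$\Big\|P\Big(\sum_{\theta\in\Theta}F_\theta\Big)P\Big\|_\infty\le A^{-1}\tag{8.2}$$
for any set $\Theta$ of classes.

Split each $F_\theta$ according to its singular values. Consider first the part where they are at least $1$, and the part where they are below $1/Q$. Both satisfy $\|PFP\|_\infty\le1$, by (8.2) and the triangle inequality respectively. For these parts (5.1) suffices.

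There remain $O(\log Q)$ parts, each with its nonzero singular values in some $[A,2A)$, $A\le1$. We treat one of them, and now write $F_\theta,g,w$ for the corresponding objects. We still have $PgP\le1$.

With $\Lambda$ as in Proposition 7.1, put
$$P''=1_{(\Lambda,\infty)}(PwP),\qquad P'=P-P''.$$
These projections are invariant under $B_q$. We have $P'wP'\le\Lambda$, and the proposition gives
$$\int\operatorname{rank}P''\lessapprox E^Cp^{\epsilon t}A^{2s'}\int\operatorname{tr}g.\tag{8.3}$$
Write
$$PFP=P'FP'+P''FP+P'FP''.$$

To the first term we apply (5.2) for the family $(F_\tau)$ modulo $q$. Since $\int\operatorname{tr}w=\int\operatorname{tr}g$ and $\Lambda^{s-1}\lessapprox p^{\epsilon b}$,
$$\|P'FP'\|_{2s}^{2s}\lessapprox p^{\omega_n(t-b)+\epsilon b}\int\operatorname{tr}g.\tag{8.4}$$

Let $P_1FP_2$ be either of the other two terms. On the coset $x+B_q$ it is an exponential sum with coefficients $c_\tau=(P_1F_\tau P_2)(x)$. Since $PwP\le E$ and one of $P_1,P_2$ is $P''$,
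$$\sum_\tau S(c_\tau)\le2E,\qquad\sum_\tau\|c_\tau\|_{HS}^2\le E\operatorname{rank}P''(x).$$
By (8.2), Proposition 6.2 applies with $\alpha=A^{-1}$. Integrating its conclusion in $x$, we get
$$\|P_1FP_2\|_{2s}^{2s}\lessapprox p^\epsilon\sum_{j\bmod p}\|PF_jP\|_{2s}^{2s}+p^{C_\epsilon+\epsilon t}E^nA^{-2s'}\int\operatorname{rank}P''.$$
Use Lemma 5.2 for the first term and (8.3) for the second. The powers of $A$ cancel, leaving
$$\|P_1FP_2\|_{2s}^{2s}\lessapprox\big(p^{\omega_n(t-1)+\epsilon}+p^{C+2\epsilon t}\big)\int\operatorname{tr}g,$$
with $C$ depending only on $n,\epsilon,b$. Together with (8.4), this proves (8.1).

For $t<b+na$ we have the trivial bound $\omega_n(t)\le(s-1)t$. Induction on $t$ in (8.1) now gives $\omega_n(t)\le C'+2\epsilon t$ for all $t$, with $C'$ independent of $t$. As $\epsilon$ was arbitrary, $\omega_n(t)=o(t)$. This proves Theorem 1.4, and with it Theorem 1.1. ∎
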